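# UPPER BOUNDS FOR THE STATIC DENSITY AND TRANSVERSE CURRENT RESPONSE OF SUPERFLUID HELIUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The positivity of the Bose ground state is used to derive new upper bounds for the static response functions of superfluid ⁴He at zero temperature. We obtain the full fifth moment sum rule of the dynamic structure function. For potentials of Lennard-Jones type we bound it in terms of the kinetic energy and the radial distribution function. The resulting upper bound for the density response needs the same input as that of Dalfovo and Stringari, and is strictly lower wherever theirs is not exact. At large wave vector q the interval between the lower and upper bounds is reduced by a factor O(q⁻²). For the transverse current response we find an upper bound which needs no information on the spectrum and becomes exact at large q.*

## I. INTRODUCTION

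The static response of a quantum liquid is governed by the low energy part of its spectrum. For a probe coupled to the density one has, at zero temperature,

$$\chi(q)=-2\int_0^\infty \frac{S(q,\omega)}{\hbar\omega}\,d\omega=-2m_{-1}(q), \tag{1}$$

where $S(q,\omega)$ is the dynamic structure function. Its moments $m_p$ with $p\ge0$ are ground state averages, while $m_{-1}$ is not. One can then ask how tightly the correlations of the ground state constrain $\chi(q)$.

Hall and Feenberg [1] bounded $m_{-1}$ from both sides using $m_0$, $m_1$ and the lowest excitation energy $\hbar\omega_0(q)$. Stringari [2] and Dalfovo and Stringari [3] narrowed the interval considerably by including $m_2$ and $m_3$. Ref. 3 also gives a lower bound for the transverse current response. Monte Carlo methods have since provided numerical values of $\chi(q)$ [4], which have in turn been used to bound the phonon-roton dispersion [5]. We are not aware of any later improvement of the inequalities of Ref. 3 from the same input.

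The theory of moments [6] gives better bounds when higher moments are supplied, but these are hard to obtain. They have been extracted from imaginary time simulations of the electron gas [7]. The kinetic part of $m_5$ is known [8], and so is its classical counterpart [9]. Recent work lists only $m_1$ and $m_3$ as the odd quantum moments known in closed form [8,10].

In the first part of this work we calculate $m_5$ and show that, for bosons, all the new correlation functions it contains can be bounded by those entering $m_3$. This leads to the upper bound (30), which improves that of Ref. 3 with no additional data. In the second part we use a variational principle for divergence-free flows to obtain the upper bounds (41) and (42) for the transverse response.

## II. DENSITY-DENSITY RESPONSE FUNCTION

### 2.1 General formalism

We consider $N$ bosons of mass $M$ and density $\rho_0$ in a periodic cubic box. The $z$ axis is taken along an allowed wave vector ${\bf q}\ne0$. Unless $\hbar$ and $M$ are displayed, we use units $\hbar=2M=1$. The Hamiltonian is

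$$H=-\sum_j\nabla_j^2+U,\qquad U=\sum_{j<k}V({\bf r}_j-{\bf r}_k), \tag{2}$$

where sums over neighbours include periodic images.

The central potential $V$ is of Lennard-Jones type. By this we mean that it is smooth for $r>0$ and has a repulsive core $r^{-n}$ with $n>2$. Its derivatives grow at most as inverse powers of $r$ at the origin, and $V$ and its derivatives are $O(r^{-6})$ at infinity.

The normalized ground state $\psi=e^{\varphi}$ is then unique, and positive except where two atoms coincide. There it vanishes faster than any power of their distance, while the derivatives of $\varphi$ grow at most as inverse powers [11]. All the integrations by parts below are therefore free of boundary terms.

With $e_j=e^{iqz_j}$ and $\rho^\dagger_{\bf q}=\sum_je_j$, the moments are

$$m_p=\int\omega^p\,d\mu=\sum_n|\langle n|\rho_{\bf q}^\dagger|0\rangle|^2\omega_{n0}^p,\qquad d\mu=S(q,\omega)\,d\omega . \tag{3}$$

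As in Refs. 1 and 3, we suppose that a number $\omega_0>0$ is known below which there are no excitations of momentum ${\bf q}$. Where the phonon-roton branch is stable, one can take its energy.

For a function $f({\bf r})$ of the relative position we write

$$\hat f=\sum_{k\ne1}f({\bf r}_1-{\bf r}_k),\qquad \overline f=\langle\hat f\rangle=\rho_0\!\int\! d{\bf r}\,g\,f,\qquad \|f\|=\langle|\hat f|^2\rangle^{1/2}, \tag{4}$$

where $g$ is the radial distribution function. We also set $c=\cos qz$, $V_n=\partial_z^nV$, $\partial_j=\partial/\partial z_j$, $p_j=-i\partial_j$, $s_j=\partial_j\varphi$ and

$$\kappa=\langle s_1^2\rangle=\frac{2M}{3\hbar^2}\langle{\rm KE}\rangle,\qquad w=\overline{V_2}=\tfrac13\overline{\nabla^2V}. \tag{5}$$

Here $\langle{\rm KE}\rangle$ is the kinetic energy per particle. By cubic symmetry, $\kappa$ and $w$ do not depend on the direction of the $z$ axis. The known sum rules [1,3,12] read

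$$\begin{aligned}
m_0&=NS(q), & m_2&=N\left[(2-S(q))q^4+4q^2D(q)\right],\\
m_1&=Nq^2, & m_3&=N\left[q^6+12\kappa q^4+2q^2\,\overline{(1-c)V_2}\right],
\end{aligned} \tag{6}$$

where $S(q)$ is the static form factor and $D(q)=N^{-1}\sum_{jk}\langle s_js_k\cos q(z_j-z_k)\rangle$ is the kinetic structure function.

### 2.2 The bounds based on the first four moments

The Feynman approximation and the existence of the threshold give [1]

$$m_0^2/m_1\le m_{-1}\le m_0/\omega_0 . \tag{7}$$

Optimizing $\alpha$ and $\beta$ in $\int(1+\alpha\omega+\beta\omega^2)^2d\mu/\omega\ge0$ improves the first inequality to [2,3]

$$m_{-1}\ge{\cal L}=\frac{m_0^2}{m_1}+\frac{(m_0m_2-m_1^2)^2}{m_1(m_1m_3-m_2^2)} . \tag{8}$$

For upper bounds it is convenient to use the positive measure $d\sigma=(\omega-\omega_0)\,d\mu$, whose moments are

$$t_p=m_{p+1}-\omega_0m_p . \tag{9}$$

In particular,

$$m_{-1}=(m_0-t_{-1})/\omega_0 . \tag{10}$$

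The Schwarz inequality $t_{-1}\ge t_0^2/t_1$ then gives

$$m_{-1}\le{\cal U}_2=\frac{m_0}{\omega_0}-\frac{t_0^2}{\omega_0t_1}. \tag{11}$$

Equations (8) and (11) are Eqs. (29) and (34) of Ref. 3. If at most one frequency above $\omega_0$ is excited, the bound (11) is exact. We exclude this case from now on, so that

$$\delta=t_2-t_1^2/t_0>0 . \tag{12}$$

### 2.3 The $m_5$ sum rule

We represent operators by their Weyl symbols [13]. The symbol of a commutator is

$$[a,b]=i\,a\Lambda b-\frac{i}{24}\,a\Lambda^3b+\dots,\qquad \Lambda=\sum_j\left(\overleftarrow{\partial}_{z_j}\overrightarrow{\partial}_{p_j}-\overleftarrow{\partial}_{p_j}\overrightarrow{\partial}_{z_j}\right). \tag{13}$$

The omitted terms vanish when the degrees of $a$ and $b$ in the momenta add up to less than five. Since $\psi$ is real, the operator with symbol $fp_jp_k$, where $f$ depends on the positions, has the mean value

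$$\langle fs_js_k\rangle-\tfrac14\langle\partial_j\partial_kf\rangle . \tag{14}$$

Let $K_n=\sum_je_j(p_j+q/2)^n$, whose symbol is $\sum_je_jp_j^n$. Let $F=\sum_je_j\partial_jU$, and let $C$ have symbol $2i\sum_je_j(\partial_jU)p_j$. Then

$$[H,\rho^\dagger_{\bf q}]=2qK_1,\qquad[H,K_1]=2qK_2+iF,\qquad[H,K_2]=2qK_3+C .$$

The form ${\cal E}(X,Y)=\frac12\langle[X^\dagger,[H,Y]]\rangle$ is Hermitian. Because the spectra at ${\bf q}$ and $-{\bf q}$ coincide, $m_5={\cal E}(Y,Y)$ with $Y=[H,[H,\rho^\dagger_{\bf q}]]=4q^2K_2+2iqF$. Hence

$$m_5=4q^2{\cal E}(F,F)+16q^4{\cal E}(K_2,K_2)+16q^3\,{\rm Im}\,{\cal E}(F,K_2). \tag{15}$$

We evaluate the three terms in turn. From $F=\sum_{j<k}(e_j-e_k)V_1({\bf r}_j-{\bf r}_k)$ one has $\nabla_1F=e_1\hat{\bf T}$, with ${\bf T}=(1-e^{-iqz})\nabla V_1+i{\bf q}V_1$. Thus

$${\cal E}(F,F)=\sum_j\langle|\nabla_jF|^2\rangle=N\|{\bf T}\|^2 . \tag{16}$$

For the second term, acting on plane waves gives

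$$[K_2^\dagger,K_3]=\sum_j\left[(p_j+q/2)^5-(p_j-q/2)^5\right].$$

By Eq. (13), the real part of the symbol of $[K_2^\dagger,C]$ is

$$4\sum_{jk}\cos q(z_j-z_k)\,(\partial_j\partial_kU)\,p_jp_k+q^2\sum_j\partial_j^2U .$$

The imaginary part does not contribute, since ${\cal E}(K_2,K_2)$ is real. We insert $\partial_1^2U=\hat V_2$ and $\partial_j\partial_kU=-V_2({\bf r}_j-{\bf r}_k)$ for $j\neq k$, and use Eq. (14):

$$\begin{aligned}
\frac{{\cal E}(K_2,K_2)}N={}&\frac{q^6}{16}+\frac52\kappa q^4+5q^2\langle p_1^4\rangle+\frac12q^2w\\
&+2\Big\langle\sum_{k\ne1}V_2\,(s_1^2-c\,s_1s_k)\Big\rangle-\frac12\overline{\partial_z^2[(1+c)V_2]} .
\end{aligned}\tag{17}$$

Inside such sums, $V_2$ and $c$ are evaluated at ${\bf r}_1-{\bf r}_k$.

For the third term, the symbol of $[F^\dagger,2qK_3+C]$ is

$$\sum_je_j\left[6iq\,p_j^2\,\partial_jF^*-\frac{iq}2\,\partial_j^3F^*-2(\partial_jU)\,\partial_jF^*\right].$$

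Here $e_1\partial_1F^*=\hat T_z^*$, with ${\rm Re}\,T_z=(1-c)V_2$. The real part of $e_1\partial_1^3F^*$ is the sum over neighbours of $(1-c)V_4-3q^2V_2$. Therefore

$$\begin{aligned}
\frac{{\rm Im}\,{\cal E}(F,K_2)}N={}&3q\Big\langle s_1^2\sum_{k\ne1}(1-c)V_2\Big\rangle-\frac{3q}4\overline{\partial_z^2[(1-c)V_2]}\\
&-\frac q4\overline{(1-c)V_4}+\frac34q^3w+\langle\hat V_1\,{\rm Im}\,\hat T_z\rangle .
\end{aligned}\tag{18}$$

Inserting Eqs. (16-18) in Eq. (15) and completing the square in ${\bf T}$, we obtain the sum rule

$$\begin{aligned}
\frac{m_5}N={}&q^{10}+40\kappa q^8+80q^6\langle p_1^4\rangle+20wq^6-4q^4\,\overline y\\
&+16q^4\Big\langle\sum_{k\ne1}V_2\left[(5-3c)s_1^2-2c\,s_1s_k\right]\Big\rangle+4q^2\|{\bf b}\|^2-16q^4\|V_1\|^2,
\end{aligned}\tag{19}$$

where

$${\bf b}=(1-e^{-iqz})\nabla V_1+3i{\bf q}V_1,\qquad y=\partial_z^2[(5-c)V_2]+(1-c)V_4 . \tag{20}$$

The first three terms of Eq. (19) are the kinetic contribution of Ref. 8.

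As a check, take two particles on a line with $V=z^2/2$ and the center of mass at rest. The excited energies are $q^2/2+2n$, with $n$ even. Their weights per particle are $2e^{-x}x^n/n!$, with $x=q^2/4$. Both the direct sum and Eq. (19) give

$$m_5/N=q^{10}+10q^8+35q^6+40q^4+8q^2+(20q^4-8q^2)e^{-q^2/2}.$$

### 2.4 Reduction to the radial distribution function

Equation (19) contains three quantities which are absent from Eq. (6): the fourth moment of the momentum distribution, a correlation between momenta and positions, and triplet correlations. We first remove the momenta, using the positivity of $\psi$.

Let the indices $a,b$ denote derivatives with respect to any of the $3N$ coordinates. Integration by parts gives

$$\langle f_a\rangle=-2\langle\varphi_af\rangle . \tag{21}$$

The Schrödinger equation is $U-E_0=\sum_b(\varphi_{bb}+\varphi_b^2)$. Differentiating twice gives

$$U_{aa}=\sum_b\left(\varphi_{aabb}+2\varphi_b\varphi_{aab}+2\varphi_{ab}^2\right).$$

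The first two terms cancel on average by Eq. (21). What remains is the energy weighted sum rule for the momentum of one atom,

$$\sum_b\langle\varphi_{ab}^2\rangle=w/2 . \tag{22}$$

Taking $f=\varphi_a^3$ in Eq. (21), and then using the Schwarz inequality, one finds [14]

$$\langle\varphi_a^2\varphi_{aa}\rangle=-\tfrac23\langle\varphi_a^4\rangle,\qquad\langle\varphi_a^4\rangle\le\tfrac94\langle\varphi_{aa}^2\rangle\le\tfrac98w . \tag{23}$$

With $a=z_1$ it follows that

$$\langle p_1^4\rangle=\langle(\varphi_{aa}+\varphi_a^2)^2\rangle=\langle\varphi_{aa}^2\rangle-\tfrac13\langle\varphi_a^4\rangle\le w/2 . \tag{24}$$

In the mixed average of Eq. (19) we use $2|s_1s_k|\le s_1^2+s_k^2$ and exchange the labels $1$ and $k$. This average is then at most

$$\langle s_1^2\hat h\rangle\le(9w/8)^{1/2}\|h\|,\qquad h=(5-3c)V_2+2|cV_2| .$$

Dropping the last term of Eq. (19), which is negative, we get $m_5\le\tilde m_5$, with

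$$\frac{\tilde m_5}N=q^{10}+40\kappa q^8+60wq^6+12q^4\sqrt{2w}\,\|h\|-4q^4\,\overline y+4q^2\|{\bf b}\|^2 . \tag{25}$$

The norms $\|h\|$ and $\|{\bf b}\|$ depend only on the positions of three atoms, and can be sampled along with $g$. They can also be bounded by $g$ alone, because an atom can have many neighbours only if some of them are close to each other.

To make this quantitative, repeat the configuration periodically. Let $n_j(r)$ be the number of neighbours of atom $j$ within distance $r$, and let $G(r)=\langle n_1(r)\rangle=\rho_0\int_{|{\bf x}|\le r}g\,d{\bf x}$. Let $d_j$ be the distance from atom $j$ to the nearest other point of the configuration.

Suppose that the points of some set are at mutual distances at least $d$. The balls of radius $d/2$ around them are disjoint. By comparing volumes, each point has at most $\nu(r/d)$ others of the set within distance $r$, where

$$\nu(x)=(2x+1)^3-1 .$$

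Fix a length $\ell_0$ smaller than the side of the box, for instance $2$ Å, and put $\ell=\min(r,\ell_0)$. The sum $\sum_jn_j(r)^2$ counts, up to lattice translations, the ordered triples $(j,k,l)$ in which $k$ and $l$ are neighbours of $j$ within $r$. The case $k=l$ is included. There are two kinds of triples.

(i) All of $d_j,d_k,d_l$ are at least $\ell$. For given $j$ and $k$ there are then at most $\nu(r/\ell)$ choices of $l$.

(ii) The smallest of the three distances, say $d_i$, is less than $\ell$. All three members then belong to the set of points with $d\ge d_i$, whose mutual distances are at least $d_i$. For given $i$ there are three possible places in the triple, and at most $\nu(r/d_i)^2$ choices of the other two members.

Consequently

$$\sum_jn_j(r)^2\le\nu(r/\ell)\sum_jn_j(r)+3\sum_{i:\,d_i<\ell}\nu(r/d_i)^2 .$$

The last sum can only increase if it is extended from nearest neighbours to all neighbours closer than $\ell$. Averaging, we find

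$$\langle n_1(r)^2\rangle\le W(r)=\nu(r/\ell)\,G(r)+3\int_0^\ell\nu(r/s)^2\,dG(s). \tag{26}$$

Now let $f^\sharp(r)=\sup_{|{\bf x}|\ge r}|f({\bf x})|$. Then $|\hat f|\le\int n_1(r)\,(-df^\sharp(r))$, and the Minkowski inequality yields

$$\|f\|\le\int_0^\infty\sqrt{W(r)}\;(-df^\sharp(r)). \tag{27}$$

The function $W$ vanishes faster than any power at the origin and is $O(r^6)$ at infinity. The integral therefore converges for $f=h$ and $f={\bf b}$.

After the substitution (27), $\tilde m_5/N$ is a finite expression in $\langle{\rm KE}\rangle$, $g$ and $V$, with no explicit dependence on $N$. These are the ingredients of $m_3$. In what follows $\tilde m_5$ may denote either version of Eq. (25) [15].

### 2.5 New upper bound for $m_{-1}$

The fourth moment is still unknown, but it is limited by the fifth. Minimizing $\int(\alpha+\beta\omega+\omega^2)^2d\sigma\ge0$ over $\alpha$ and $\beta$ gives

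$$\left(t_3-\frac{t_1t_2}{t_0}\right)^2\le\delta\left(t_4-\frac{t_2^2}{t_0}\right). \tag{28}$$

By Eq. (9), $t_4=m_5-\omega_0^2m_3-\omega_0t_3$. We replace $m_5$ by $\tilde m_5$ and solve the quadratic inequality for $t_3$. The result is $t_3\le\tau$, where

$$\tau=\frac{t_1t_2}{t_0}-\frac{\omega_0\delta}2+\left[\delta\left(\tilde m_5-\omega_0^2m_3-\frac{t_2(t_2+\omega_0t_1)}{t_0}\right)+\frac{\omega_0^2\delta^2}4\right]^{1/2}. \tag{29}$$

Inequality (8) holds for the measure $\sigma$ as well. Since $t_1\tau\ge t_1t_3>t_2^2$, it gives

$$t_{-1}\ge\frac{t_0^2}{t_1}+\frac{t_0^2\delta^2}{t_1(t_1\tau-t_2^2)} .$$

With Eq. (10) we arrive at

$$\boxed{\;m_{-1}\le{\cal U}_5={\cal U}_2-\frac{t_0^2\,\delta^2}{\omega_0\,t_1\,(t_1\tau-t_2^2)}\;} \tag{30}$$

The subtracted term is strictly positive. Equation (30) therefore improves the upper bound of Ref. 3 at every wave vector where that bound is not exact. It involves only $S$, $D$, $g$, $V$, $\langle{\rm KE}\rangle$ and $\omega_0$, all of which are used in Ref. 3.

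No better bound follows from the numbers $m_0,\dots,m_3$, $\tilde m_5$ and $\omega_0$. To prove this, let $\sigma^*$ be the positive two-point measure with moments $t_0,t_1,t_2,\tau$, which exists because $\delta>0$. For any nonzero polynomial $\lambda(\omega)$ of degree at most one, $\tau\ge t_3$ implies

$$\int\lambda^2(\omega-\omega_0)\,d\sigma^*\ge\int\lambda^2(\omega-\omega_0)\,d\sigma>0 .$$

Choosing $\lambda$ to vanish at either point shows that both points lie above $\omega_0$. Choosing instead $\lambda=1/(\omega-\omega_0)$ at both points gives

$$\int\frac{d\sigma^*}{\omega-\omega_0}=\int[2\lambda-\lambda^2(\omega-\omega_0)]\,d\sigma^*\le m_0-\int[1-\lambda(\omega-\omega_0)]^2d\mu\le m_0 .$$

We can thus add a non-negative weight at $\omega_0$ to $d\sigma^*/(\omega-\omega_0)$ and obtain a spectrum $\mu^*$ of total weight $m_0$. By Eq. (9) it also has the moments $m_1,m_2,m_3$. For a two-point measure, (8) and (28) are equalities. Hence the fifth moment of $\mu^*$ is $\tilde m_5$, and its inverse moment is ${\cal U}_5$.

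Letting $\tilde m_5\to\infty$ in this construction shows that ${\cal U}_2$ cannot be lowered using only the values of $m_0,\dots,m_3$ and $\omega_0$. The gain comes from the many body inequalities of Section 2.4.

The gain can be estimated analytically at large $q$. Put $\epsilon=q^2$ and suppose that $\omega_0\le\epsilon/2$. Suppose also that $S-1=O(q^{-4})$ and $D-\kappa=O(q^{-2})$, as holds when the corresponding pair correlations have four and two integrable derivatives respectively.

With $v=m_0m_2-m_1^2$, Eq. (11) can be written as ${\cal U}_2=m_0^2/m_1+vt_0/(\omega_0m_1t_1)$. From Eq. (6),

$$v=N^2[4\kappa\epsilon+O(1)],\qquad m_1m_3-m_2^2=N^2[4\kappa\epsilon^3+O(\epsilon^2)],\qquad t_0/t_1=\epsilon^{-1}+O(\epsilon^{-2}).$$

The interval of Ref. 3 therefore has width

$${\cal U}_2-{\cal L}=\frac{4\kappa N}{\epsilon\,\omega_0}\left[1-\frac{\omega_0}\epsilon+O(\epsilon^{-1})\right]. \tag{31}$$

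For the new interval we write

$$\frac1\omega=\pi(\omega)+\frac{(\omega-\epsilon)^4}{\epsilon^4\omega},$$

where $\pi$ is a cubic polynomial. Since $(1-\omega/\epsilon)^2$ is among the trial polynomials leading to Eq. (8), one has $\int\pi\,d\mu^*=\int\pi\,d\mu\le{\cal L}$. Moreover $1/\omega\le(\omega+4\epsilon)/(4\epsilon\omega_0)$ for $\omega\geq\omega_0$. Integrating with $\mu^*$ we get

$${\cal U}_5-{\cal L}\le\frac{\tilde m_5-10\epsilon^2m_3+20\epsilon^3m_2-15\epsilon^4m_1+4\epsilon^5m_0}{4\epsilon^5\omega_0}. \tag{32}$$

Now $|h|\le10|V_2|$, $|{\bf b}|\le2|\nabla V_1|+3q|V_1|$ and $\overline y=O(q^2)$. Both versions of Eq. (25) thus give $\tilde m_5=N[\epsilon^5+40\kappa\epsilon^4+O(\epsilon^3)]$. The numerator of Eq. (32) is

$$N\left[16\epsilon^5(1-S)+80\epsilon^4(D-\kappa)+O(\epsilon^3)\right]=N\,O(\epsilon^3),$$

and we conclude that

$$\frac{{\cal U}_5-{\cal L}}{{\cal U}_2-{\cal L}}=O(q^{-2}). \tag{33}$$

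## III. THE CURRENT-CURRENT RESPONSE

### 3.1 Longitudinal current excitations

Let ${\bf n}$ be a unit vector, and let $A=(e_1{\bf n},\dots,e_N{\bf n})$ be the corresponding vector field in the $3N$-dimensional configuration space. With $P=\psi^2$, the component of the current along ${\bf n}$ acts on the ground state as

$$J^\dagger_{\bf q}\psi=-i\,\psi^{-1}\,\nabla\cdot(PA).$$

The static response is $-2m^J_{-1}$, where $m^J_p$ are the moments (3) with $J^\dagger_{\bf q}$ in place of $\rho^\dagger_{\bf q}$.

For a symmetric function $f$ one has $\langle f\psi|H-E_0|f\psi\rangle=\langle|\nabla f|^2\rangle$ and $\langle f\psi|J_{\bf q}^\dagger\psi\rangle=i\langle\nabla f^*\cdot A\rangle$. Absorbing the phase in $f$, the variational expression of second order perturbation theory becomes

$$m^J_{-1}=\sup_f\left[2\,{\rm Re}\langle\nabla f^*\cdot A\rangle-\langle|\nabla f|^2\rangle\right]=N-\inf_f\langle|A-\nabla f|^2\rangle . \tag{34}$$

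This is the principle used by Rebane for molecular diamagnetism [16].

For ${\bf n}$ along ${\bf q}$ the field $A$ is the gradient of $\rho^\dagger_{\bf q}/iq$. The infimum vanishes, and one recovers the consequence of gauge invariance, $-\chi^L=N/M$.

### 3.2 Transverse current excitations

We now take ${\bf n}$ along $x$. Each trial function in Eq. (34) gives a lower bound. The choice $f\psi\propto J^\dagger_{\bf q}\psi$ gives the result of Ref. 3,

$$-\chi^T(q)\ge2(m_0^T)^2/m_1^T . \tag{35}$$

Two upper bounds are immediate. One is the diamagnetic inequality $-\chi^T\le N/M$ [17]. The other is $-\chi^T\le2m_0^T/\omega_0$, the analogue of Eq. (7). Neither reproduces the $q^{-2}$ decay of the bound (35) when $\omega_0\ll q^2$.

To do better we use Thomson's principle [18]. Let $u$ be a vector field with $\nabla\cdot(Pu)=0$. Then $\langle u^*\cdot\nabla f\rangle=0$ for every $f$, and the Schwarz inequality applied to $u$ and $A-\nabla f$ gives

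$$m^T_{-1}\le N-\frac{|\langle A^*\cdot u\rangle|^2}{\langle|u|^2\rangle}. \tag{36}$$

The constraint can be satisfied exactly without knowing $\psi$. We assign to each atom a stream function $\Phi_j=e_j(P+i\beta\,\partial P/\partial z_j)$, with $\beta$ real, and put

$$u_{x_j}=\frac1P\frac{\partial\Phi_j}{\partial z_j},\qquad u_{y_j}=0,\qquad u_{z_j}=-\frac1P\frac{\partial\Phi_j}{\partial x_j}.$$

Let the subscripts $x$ and $z$ on $P$ and $\varphi$ denote derivatives with respect to $x_1$ and $z_1$. Then

$$u_{x_1}=e_1\left[(1-q\beta)\frac{P_z}P+i\Big(q+\beta\frac{P_{zz}}P\Big)\right],\qquad u_{z_1}=-e_1\left[\frac{P_x}P+i\beta\frac{P_{xz}}P\right]. \tag{37}$$

The integrals of $P_z$ and $P_{zz}$ vanish, and $\langle(P_x/P)^2\rangle=\langle(P_z/P)^2\rangle=4\kappa$. Hence $\langle A^*\cdot u\rangle=iqN$ and

$$\frac{\langle|u|^2\rangle}N=q^2+4\kappa+4\kappa(1-q\beta)^2+\beta^2Q,\qquad Q=\Big\langle\frac{P_{zz}^2+P_{xz}^2}{P^2}\Big\rangle . \tag{38}$$

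It remains to bound $Q$. Since $P_{ab}/P=2\varphi_{ab}+4\varphi_a\varphi_b$, Eq. (23) gives

$$\langle(P_{zz}/P)^2\rangle=4\langle\varphi_{zz}^2\rangle+\tfrac{16}3\langle\varphi_z^4\rangle\le16\langle\varphi_{zz}^2\rangle . \tag{39}$$

Equation (21), with $a=x_1$ and $f=\varphi_x\varphi_z^2$, gives $\langle\varphi_x\varphi_z\varphi_{xz}\rangle+\langle\varphi_x^2\varphi_z^2\rangle=-\frac12\langle\varphi_{xx}\varphi_z^2\rangle$. Using the Schwarz inequality and Eq. (23) again,

$$\begin{aligned}
\langle(P_{xz}/P)^2\rangle&=4\langle\varphi_{xz}^2\rangle-8\langle\varphi_{xx}\varphi_z^2\rangle\\
&\le4\langle\varphi_{xz}^2\rangle+12\langle\varphi_{xx}^2\rangle^{1/2}\langle\varphi_{zz}^2\rangle^{1/2}.
\end{aligned}\tag{40}$$

By Eq. (22), $16\langle\varphi_{zz}^2\rangle+4\langle\varphi_{xz}^2\rangle\le8w$, and the last term of Eq. (40) is at most $6w$. Thus $Q\le14w$.

We insert this value in Eq. (38) and minimize with respect to $\beta$. Equation (36) becomes

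$$\boxed{\;-\chi^T(q)\le\frac NM\,\frac{\Gamma(q)}{q^2+\Gamma(q)},\qquad\Gamma(q)=4\kappa\left[1+\frac{7w}{7w+2\kappa q^2}\right]\;} \tag{41}$$

In ordinary units $w=(2M\rho_0/3\hbar^2)\int d{\bf r}\,g\,\nabla^2V$. No property of the excitation spectrum has been assumed.

Since $\Gamma\le8\kappa$, we also have a bound which contains only the kinetic energy:

$$-\chi^T(q)\le\frac NM\left[1+\frac{3\hbar^2q^2}{16M\langle{\rm KE}\rangle}\right]^{-1}. \tag{42}$$

It corresponds to $\beta=0$. Its derivation applies to any potential, including an external one, as long as the kinetic energy is isotropic.

This allows one to judge its accuracy. For bosons in an isotropic harmonic well, $J^\dagger_{\bf q}$ excites one quantum along $x$ and a Poisson distribution of quanta along $z$, with mean $\xi=q^2/4\kappa$. Summing the series gives $-M\chi^T/N=(1-e^{-\xi})/\xi$. The bound (42) is $1/(1+\xi/2)$. The two agree to first order in $\xi$, so the constant $3/16$ cannot be increased for general potentials.

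For helium at zero pressure $\kappa\simeq0.8$ Å$^{-2}$ [3]. The corresponding values of $-M\chi^T/N$ are:

| $q$ (Å$^{-1}$) | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| diamagnetic bound | 1 | 1 | 1 | 1 |
| bound (42) | 0.865 | 0.615 | 0.416 | 0.286 |
| harmonic well with the same $\kappa$ | 0.859 | 0.571 | 0.334 | 0.199 |

In the roton region, therefore, no bound valid for all potentials and based on the kinetic energy alone can improve on Eq. (42) by more than about 7%.

Finally we consider large $q$. The transverse moments behave as $m_0^T\to4\kappa N$ and $m_1^T/q^2\to4\kappa N$ (Eqs. (50) and (51) of Ref. 3), while $\Gamma\to4\kappa$. The ratio of the bounds (35) and (41) then tends to one, and

$$-\chi^T(q)=\frac{8N\langle{\rm KE}\rangle}{3\hbar^2q^2}\,[1+o(1)]. \tag{43}$$

This behavior was inferred in Ref. 3 from the free particle limit. That argument leaves open the contribution of a small spectral weight at low energy, which the factor $1/\omega$ enhances. Equation (41) proves that such a contribution does not affect the leading term.

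## IV. CONCLUSIONS

We have narrowed the rigorous intervals for the static density and transverse current response of a Bose liquid at zero temperature. In the density channel, the sum rule (19) and the positivity of the ground state give the upper bound (30). It is strictly below that of Ref. 3, needs no further input, and reduces the allowed interval by a factor $O(q^{-2})$ at large $q$. In the transverse channel, the upper bound (41) involves ground state properties only and is asymptotically exact.

The lower bounds remain those of Refs. 2 and 3, and the density bound still requires the threshold $\omega_0$. We have not evaluated Eq. (30) numerically for helium. The packing estimate (26) is generous, so near the roton minimum we expect only a small gain from $g$ alone. There it is preferable to sample the two norms in Eq. (25) directly.
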